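\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}

\newcommand{\I}{\mathrm{i}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\Herm}{\mathrm{Herm}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\Res}{Res}

\title{The Alekseev-Meinrenken diffeomorphism and Stokes matrices\\ without isomonodromy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Xu's theorem that the Alekseev-Meinrenken diffeomorphism, composed with an explicit Poisson diffeomorphism, approximates the Riemann-Hilbert map of a linear system of Poincar\'e rank $1$ to first order. The proof rests on one integral estimate along the positive real axis. It also corrects the statement: the Poisson diffeomorphism needs an extra factor close to the identity, without which the remainder contains a logarithm. Xu's closed formula for the Alekseev-Meinrenken diffeomorphism is derived by linear algebra.
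\end{abstract}

\section{Introduction and the main result}

Ginzburg and Weinstein \cite{GW} proved that $\mathfrak u(n)^*$ is Poisson isomorphic to the dual Poisson Lie group $\U(n)^*$. We view these spaces as the Hermitian matrices $\Herm(n)$ and the positive definite ones $\Herm^+(n)$. Alekseev and Meinrenken \cite{AM} built such an isomorphism from the Gelfand-Tsetlin systems of \cite{GS,FR}, and Boalch \cite{Boalch} built a family of them from Stokes matrices. Xu \cite{Xu} related the two constructions, using his analysis \cite{XuReg} of the nonlinear isomonodromy equation. This paper obtains the relation from the linear system alone.

We start with the construction of Alekseev and Meinrenken. For $A\in\Herm(n)$, let $A^{(k)}$ be its upper left $k\times k$ corner, with eigenvalues $\lambda^{(k)}_1\ge\dots\ge\lambda^{(k)}_k$, and let $b_k=(A_{1,k+1},\dots,A_{k,k+1})^T$. Let $\Herm_0(n)$ be the dense open set where the spectra of consecutive corners interlace strictly, and let $\Sym_0(n)$ be its set of real points. For $A\in\Herm_0(n)$ there is a unique $P_k\in\U(k)$ with positive last row such that $P_k^{-1}A^{(k)}P_k=\diag(\lambda^{(k)})$. We always embed $\U(k)$ in $\U(n)$ as the upper left corner. An element $\tau$ of the diagonal torus $T(k)$ acts on $A$ by conjugation with $P_k\tau P_k^{-1}$. These actions combine into the Thimm action $\bullet$ of $T(1)\times\dots\times T(n-1)$ on $\Herm_0(n)$.

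\begin{thm}[\cite{AM}]\label{AMthm}
There is exactly one continuous map $\Gamma_{AM}\colon\Herm(n)\to\Herm^+(n)$ which replaces every $\lambda^{(k)}_j$ by its exponential, commutes with the Thimm action on $\Herm_0(n)$, and maps each component of $\Sym_0(n)$ into itself. It is a Poisson diffeomorphism.
\end{thm}

For Boalch's construction, take $u=\diag(u_1,\dots,u_n)$ in the chamber $u_1<\dots<u_n$ used in \cite{Xu}, and consider
\begin{equation}\label{ode}
F'=\Big(\I u+\frac Bz\Big)F,\qquad B=-\frac{A}{2\pi\I}.
\end{equation}
Write $[A]$ for the diagonal part of $A$. The canonical solutions $F_+$ and $F_-$ satisfy $F_\pm z^{-[B]}e^{-\I uz}\to1$ as $z\to\infty$ in $|\arg z|<\pi$ and in $-2\pi<\arg z<0$ respectively. The Stokes matrices $S_\pm$ and the Riemann-Hilbert map $\nu$ are defined by
\begin{equation}\label{stokes}
F_+(z)=F_-(z)e^{-[A]/2}S_+,\qquad F_-(ze^{-2\pi\I})=F_+(z)S_-e^{[A]/2},\qquad \nu(u,A)=S_-S_+ .
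\end{equation}
The two constructions are compared when all the ratios
\[
\eps_k=\frac{t_{k-1}}{t_k}\quad(2\le k\le n-1),\qquad\text{where } t_k=u_{k+1}-u_k,
\]
are small. Put $t_0=1$ and $\vartheta(x)=\operatorname{Im}\log\Gamma(1+\frac{\I x}{2\pi})$, an odd real analytic function. Set
\[
\Theta_k(x)=\sum_{l=1}^{k}\vartheta(x-\lambda^{(k)}_l)-\sum_{l=1}^{k-1}\vartheta(x-\lambda^{(k-1)}_l)-\frac{x-A_{kk}}{2\pi}\log t_{k-1},
\]
and define on $\Herm_0(n)$
\begin{equation}\label{psi0}
\psi_0(u,A)=\big(e^{\I\phi^{(k)}_j}\big)_{1\le j\le k\le n-1}\bullet A,\qquad
\phi^{(k)}_j=\Theta_k(\lambda^{(k)}_j)-\Theta_{k+1}(\lambda^{(k)}_j).
\end{equation}
These are the phases of \cite[Section 3.4]{Xu}, apart from an additive constant there which has to be omitted.

We need one more map. By the \emph{flow} of a smooth real function $h$ on $\Herm(n)$ we mean the Hamiltonian flow $\dot A=\I[\nabla h,A]$, where $dh(X)=\tr(X\nabla h)$. It is complete, since it stays on conjugacy classes. For $2\le k\le n-1$, let $\kappa_k$ be the time one flow of
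\begin{equation}\label{hk}
h_k=\tr(v_kZ_k),\qquad v_k=\frac{u^{(k)}-u_k}{t_k},\qquad Z_k(A)=\big(2\pi+\I\ad A^{(k)}\big)^{-1}(b_kb_k^\dagger).
\end{equation}
The inverse exists on $\Herm(k)$ because $\I\ad A^{(k)}$ is skew-symmetric. Put
\[
\kappa=\kappa_2\circ\dots\circ\kappa_{n-1},\qquad \psi(u,A)=\psi_0(u,\kappa(A)).
\]
Throughout the paper we assume that all $\eps_k\le\frac12$. The constants in $\cO(\cdot)$ depend only on $n$ and on a bound for the Hilbert-Schmidt norm $\|A\|$.

\begin{thm}\label{main}
The maps $\psi_0(u)$ and $\psi(u)$ extend to Poisson diffeomorphisms of $\Herm(n)$. For every $A\in\Herm(n)$ we have $\kappa(A)=A+\sum_k\cO(\eps_k)$ and
\begin{align}
\Gamma_{AM}(\psi(u,A))&=\nu(u,A)+\sum_{k=2}^{n-1}\cO(\eps_k),\label{mainA}\\
\Gamma_{AM}(\psi_0(u,A))&=\nu(u,A)+\sum_{k=2}^{n-1}\cO\big(\eps_k\log(1/\eps_k)\big).\label{mainB}
\end{align}
\end{thm}

Estimate \eqref{mainA} is the conclusion of \cite[Theorem 1.3]{Xu}, here with constants uniform on bounded sets. In \cite{Xu} it is asserted without the factor $\kappa$. In that form it is false, and no other choice of phases depending on $u$ and the $\lambda^{(k)}_j$ repairs it.

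\begin{pro}\label{sharp}
Let $n=3$. Let $\chi(u)$ be any family of maps of $\Herm_0(3)$ which preserve all $\lambda^{(k)}_j$ and commute with the Thimm action. Then there is an $A\in\Herm_0(3)$ for which $\Gamma_{AM}(\chi(u,A))-\nu(u,A)$ is not $o(\eps_2\log(1/\eps_2))$ as $\eps_2\to0$.
\end{pro}

This applies to $\psi_0(u)$, so \eqref{mainB} is sharp. It also applies to every Poisson diffeomorphism preserving the $\lambda^{(k)}_j$, because their flows generate the Thimm action. The logarithm is lost in \cite[Proposition 2.16]{Xu}, where $A$ replaces the boundary value of an isomonodromic family in the exponent of $\eps_k$.

The second result of \cite{Xu} is a closed formula for $\Gamma_{AM}$. Whenever a level $k$ is fixed, we abbreviate $\lambda_j=\lambda^{(k)}_j$ and $\mu_i=\lambda^{(k-1)}_i$. Put $\sh(x)=\sinh(x/2)$, and let $\Delta^I_J$ be the minor with rows $I$ and columns $J$.

\begin{thm}\label{explicit}
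For $A\in\Herm_0(n)$ we have $\Gamma_{AM}(A)=\Psi e^{\diag(\lambda^{(n)})}\Psi^{-1}$, where $\Psi=\Psi^{(2)}\cdots\Psi^{(n)}$ and $\Psi^{(k)}\in\U(k)$ has the entries
\begin{align*}
\Psi^{(k)}_{ij}&=\omega^{(k-1)}_i\sgn(\lambda_j-\mu_i)\,e^{\frac{\mu_i-\lambda_j}4}
\sqrt{\prod_{l\ne i}\frac{\sh(\lambda_j-\mu_l)}{\sh(\mu_i-\mu_l)}\prod_{l\ne j}\frac{\sh(\mu_i-\lambda_l)}{\sh(\lambda_j-\lambda_l)}}\qquad(i<k),\\
\Psi^{(k)}_{kj}&=e^{\frac{\lambda_j-A_{kk}}4}\sqrt{\frac{\prod_l\sh(\lambda_j-\mu_l)}{\prod_{l\ne j}\sh(\lambda_j-\lambda_l)}} .
\end{align*}
Here
\begin{equation}\label{omega}
\omega^{(k)}_i=\frac{(-1)^{k+i}\Delta^{1,\dots,k}_{1,\dots,k-1,k+1}\big(A-\lambda^{(k)}_i\big)}
{\sqrt{-\prod_{l=1}^{k+1}(\lambda^{(k)}_i-\lambda^{(k+1)}_l)\prod_{l=1}^{k-1}(\lambda^{(k)}_i-\lambda^{(k-1)}_l)}} .
\end{equation}
\end{thm}

This is \cite[Theorem 1.4]{Xu}, with the signs under and in front of the square roots fixed so that the factors are unitary. It determines $\Gamma_{AM}$ everywhere by continuity.

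The proofs in \cite{Xu} take several results from \cite{XuReg}: the boundary values of solutions of the isomonodromy equation, their monodromy, and the compatibility of the limiting Riemann-Hilbert map with the Gelfand-Tsetlin systems. We use none of them. The solutions of \eqref{ode} are unitary for $z>0$, so two systems can be compared by integrating a single error term (Proposition \ref{split}). Besides the existence of $\Gamma_{AM}$ and $F_\pm$, which is needed to state the theorems, we quote only Barnes' integral and standard facts about the gamma function.

Several ingredients have earlier sources. The unitarity of connection matrices is used in \cite{Boalch}. The comparison argument is Cook's method from scattering theory \cite{Cook}, and Xu \cite{Xu3} combines comparisons on the real axis with isomonodromy at a third order pole. The product \eqref{Ccat} and its link with Gelfand-Tsetlin systems are due to Xu \cite{XuGZ,XuReg}. A related recursive limit for the dynamical KZ equation appears in the work of Toledano Laredo \cite{TL}. The hypergeometric evaluation of the factors is known, see \cite{XuReg,LS}, and we include a short proof. Liu \cite{Liu} recovers the limiting Stokes entries, up to normalization, from spectral networks. Section \ref{secGT} follows \cite[Section 2]{AM} and \cite[Section 3.1]{Xu}. The map $\kappa$ plays the role of the first subleading term in the expansions of isomonodromic solutions, for which see \cite{Jimbo,TX}.

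The paper is organized in two further sections. Section \ref{secStokes} factorizes the connection matrix of \eqref{ode} up to the stated errors. Section \ref{secAM} writes the factors in Gelfand-Tsetlin coordinates and proves the three results above.

\section{Stokes phenomenon and connection matrices}\label{secStokes}

Section \ref{secCan} expresses $\nu$ through the connection matrix. Section \ref{secComp} gives the comparison inequality, and Section \ref{secFlow} describes the maps $\kappa_k$. The factorization is proved in Section \ref{secFact}.

\subsection{Canonical solutions}\label{secCan}

For any real diagonal $u$, the system \eqref{ode} has the solution
\[
F_0(z;u,A)=\sum_{m\ge0}K_mz^m\cdot z^B,\qquad K_0=1,\quad (m-\ad B)K_m=\I uK_{m-1}.
\]
Since $B$ is skew-Hermitian, the operator $(m-\ad B)^{-1}$ has norm at most $1/m$, and at most $2/m$ for nearby complex $B$. So the series converges for all $z$ and is real analytic in $(u,A)$.

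The coefficient of \eqref{ode} is skew-Hermitian for $z>0$, so $F^\dagger F$ is constant there. By their asymptotics, $F_0$ and $F_+$ are therefore unitary for $z>0$. So is the \emph{connection matrix} $C(u,A)=F_+^{-1}F_0$. We have $F_0(ze^{-2\pi\I})=F_0(z)e^A$, while \eqref{stokes} gives $F_+(ze^{-2\pi\I})=F_+(z)S_-S_+$. Hence
\begin{equation}\label{monodromy}
\nu(u,A)=C(u,A)\,e^A\,C(u,A)^{-1}.
\end{equation}

\subsection{Comparison on the positive real axis}\label{secComp}

Let $F$ and $\widetilde F$ be unitary solutions on $z>0$ of two systems \eqref{ode} with the same $u$ and with residues $B$ and $D$. For a matrix function $G$, put
\[
\cD G=G'-\I[u,G]-\frac{BG-GD}{z}.
\]
Then $(F^{-1}G\widetilde F)'=F^{-1}(\cD G)\widetilde F$. If $\cD G$ is integrable at infinity, it follows that $F^{-1}G\widetilde F$ has a limit $U$, and that
\begin{equation}\label{cook}
\big\|(F^{-1}G\widetilde F)(z)-U\big\|\le\int_z^\infty\|\cD G(x)\|\,dx .
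\end{equation}

We first apply this to $u=E=E_n=\diag(0,\dots,0,1)$. Let $\delta B=B^{(n-1)}\oplus B_{nn}$ be the part of $B$ commuting with $E$, and write $b=b_{n-1}$, $Z=Z_{n-1}$.

\begin{lem}\label{H}
For $u=E$, the system \eqref{ode} has a unique solution $F_+=H(z)e^{\I Ez}z^{\delta B}$ on $z>0$ with $H(+\infty)=1$. It is unitary and continuous in $A$. For $z\ge1$,
\[
H(z)=1+\frac{H_1}z+\cO(z^{-2}),\qquad H_1=\frac1{2\pi}\begin{pmatrix}\I Z&b\\-b^\dagger&-\I\tr Z\end{pmatrix}.
\]
\end{lem}

\begin{proof}
Take $F=F_0$, $\widetilde F=e^{\I Ez}z^{\delta B}$ and $G=1+H_1/z+H_2/z^2$. Then $\cD G=\cO(z^{-3})$ provided that
\[
\I[E,H_1]=\delta B-B,\qquad \I[E,H_2]=-H_1-BH_1+H_1\,\delta B .
\]
The first equation holds by inspection. The right side of the second has zero diagonal blocks, because $2\pi Z+\I[A^{(n-1)},Z]=bb^\dagger$. So it has a block off-diagonal solution $H_2$. By \eqref{cook}, $F_0^{-1}G\widetilde F=U+\cO(z^{-2})$. The limit $U$ is unitary, and it is continuous in $A$ by locally uniform convergence. Take $F_+=F_0U$. Conversely, $H(+\infty)=1$ forces $F_0^{-1}F_+=\lim F_0^{-1}\widetilde F=U$.
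\end{proof}

For $u=tE$ with $t>0$, we put $F_+=H(tz)e^{\I tEz}z^{\delta B}$ and again $C=F_+^{-1}F_0$. Rescaling $z$ gives, for regular $u$, $s>0$ and $c\in\mathbb R$,
\begin{equation}\label{scaling}
C(su+c,A)=s^{[B]}C(u,A)s^{-B},\qquad C(sE,A)=s^{\delta B}C(E,A)s^{-B}.
\end{equation}
Since $\U(n-1)$ commutes with $E$, we also have
\begin{equation}\label{equiv}
C(tE,wAw^{-1})=w\,C(tE,A)\,w^{-1},\qquad w\in\U(n-1).
\end{equation}

\subsection{The correcting flows}\label{secFlow}

When $E$ is perturbed to $E+v$, the function $H$ acquires the error $-\I[v,H_1]/z$, which is not integrable. The flows \eqref{hk} are chosen to cancel its upper left block to leading order.

\begin{lem}\label{flow}
We have $\kappa_k(A)=wAw^{-1}$, where $w\in\U(k+1)$ depends only on $v_k$ and $A^{(k+1)}$, and $w=1+\cO(\eps_k)$. Moreover,
\[
\kappa_k(A)^{(k)}-A^{(k)}=\I[v_k,Y]\qquad\text{with}\quad Y=Z_k(\kappa_k(A))+\cO(\eps_k).
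\]
\end{lem}

\begin{proof}
Since $u_k-u_1\le2t_{k-1}$, we have $v_k=\cO(\eps_k)$. The function $h_k$ depends only on $A^{(k+1)}$, so $\nabla h_k$ lies in $\Herm(k+1)$ and is $\cO(\eps_k)$. The trajectory is $A_s=w_sAw_s^{-1}$, where $\dot w_s=\I\nabla h_k(A_s)w_s$ and $w_0=1$. This proves the first claim.

The map $Z_k$ is $\U(k)$-equivariant. So along the flow we have, for all $\xi\in\Herm(k)$,
\[
\tr(\xi\dot A)=dh_k(\I[A,\xi])=\tr\big(v_k\,\I[Z_k,\xi]\big)=\tr\big(\xi\,\I[v_k,Z_k]\big).
\]
Thus $\dot A^{(k)}=\I[v_k,Z_k]$, and we take $Y=\int_0^1Z_k(A_s)\,ds$.
\end{proof}

\subsection{Factorization of the connection matrix}\label{secFact}

\begin{pro}\label{split}
Let $n\ge3$ and $\eps=\eps_{n-1}$. Let $(\widetilde A,\rho)$ be either $(\kappa_{n-1}(A),1)$ or $(A,1/\eps)$. Then
\begin{equation}\label{spliteq}
C(u,A)=C\big(u^{(n-1)},\widetilde A^{(n-1)}\big)\,C(t_{n-1}E,\widetilde A)+\cO\big(\eps\log(1+\rho)\big).
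\end{equation}
\end{pro}

\begin{proof}
Write $v=v_{n-1}$ and $\widetilde B=-\widetilde A/2\pi\I$. The first factor on the right of \eqref{spliteq} equals $C(u,\delta\widetilde A)$. In both cases we have
\[
\widetilde A=wAw^{-1},\quad w=1+\cO(\eps),\qquad
\widetilde A^{(n-1)}-A^{(n-1)}=\I[v,Y],\quad Y-Z(\widetilde A)=\cO(\rho\eps).
\]
This is Lemma \ref{flow} in the first case, and holds with $w=1$, $Y=0$ in the second. As $[v,Y]$ has zero diagonal and $\tr\widetilde A=\tr A$, we get $[\widetilde B]=[B]$.

\medskip\noindent{\bf Step 1. Normalization.}
By \eqref{scaling}, replacing $u$ by $su+c$ multiplies both $C(u,A)$ and the product in \eqref{spliteq} on the left by $s^{[B]}$. It multiplies them on the right by $s^{-B}$ and $ws^{-B}w^{-1}$ respectively. These two unitary matrices differ by $\cO(\eps)$, uniformly in $s$. So we may assume that $u_{n-1}=0$ and $u_n=1$. Then $u=E+v$, with $v$ extended by zero.

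\medskip\noindent{\bf Step 2. The interval $[1,\infty)$.}
Let $H$ and $H_1$ be given by Lemma \ref{H} for $\widetilde A$, and put
\[
R=\widetilde B-B-\I[v,H_1]=\cO(\eps).
\]
Then $R=\I[u,X]$ for some $X=\cO(\rho\eps)$. Indeed, for the upper left block take $X^{(n-1)}=\frac{\I}{2\pi}(Y-Z(\widetilde A))$. For the last row and column, use $R_{nn}=0$ and $|u_n-u_j|\ge1$ for $j<n$.

We apply \eqref{cook} to
\[
F=F_+(z;u,A),\qquad \widetilde F=F_+(z;u,\delta\widetilde A),\qquad G=H(z)+\frac X{z+\rho}.
\]
Since $H'=\I[E,H]+(\widetilde BH-H\,\delta\widetilde B)/z$, we have for $z\ge1$
\begin{align*}
\cD H&=-\I[v,H]+\frac{(\widetilde B-B)H}z=\frac Rz+\cO\Big(\frac\eps{z^2}\Big),\\
\cD\frac X{z+\rho}&=-\frac R{z+\rho}+\cO\Big(\frac{\rho\eps}{z(z+\rho)}\Big).
\end{align*}
As $z+\rho\le2\rho z$, their sum is $\cD G=\cO\big(\frac{\rho\eps}{z(z+\rho)}\big)$. Its integral over $[1,\infty)$ is $\cO(\eta)$, where $\eta=\eps\log(1+\rho)$. The limit $U$ is $1$, because $F$ and $\widetilde F$ are both asymptotic to $e^{\I uz}z^{[B]}$. Since $G(1)=H(1)+\cO(\eps)$, we obtain
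\[
F(1)^{-1}=\widetilde F(1)^{-1}H(1)^{-1}+\cO(\eta).
\]

\medskip\noindent{\bf Step 3. Matching at $z=1$.}
The smooth dependence of $F_0$ on its parameters gives
\[
F_0(1;u,A)=F_0(1;E,\widetilde A)+\cO(\eps),\qquad F_0(1;u,\delta\widetilde A)=e^{\I E}+\cO(\eps).
\]
Therefore
\[
C(u,A)=\widetilde F(1)^{-1}e^{\I E}\cdot\big(H(1)e^{\I E}\big)^{-1}F_0(1;E,\widetilde A)+\cO(\eta)
=C(u,\delta\widetilde A)\,C(E,\widetilde A)+\cO(\eta).\qedhere
\]
\end{proof}

To iterate the proposition, define
\begin{equation}\label{Ccat}
\Pi(u,A)=C(t_1E_2,A^{(2)})\,C(t_2E_3,A^{(3)})\cdots C(t_{n-1}E_n,A)\in\U(n).
\end{equation}

\begin{cor}\label{product}
We have
\[
C(u,A)=\Pi(u,\kappa(A))+\sum_{k=2}^{n-1}\cO(\eps_k),\qquad
C(u,A)=\Pi(u,A)+\sum_{k=2}^{n-1}\cO\big(\eps_k\log(1/\eps_k)\big).
\]
\end{cor}

\begin{proof}
We use induction on $n$. For $n=2$ both formulas are exact. The second formula follows directly from Proposition \ref{split} with $\widetilde A=A$. For the first, take $\widetilde A=\kappa_{n-1}(A)$ and apply the induction hypothesis to $\widetilde A^{(n-1)}$. This produces all factors of $\Pi(u,\kappa(A))$ but the last. By Lemma \ref{flow}, $\kappa(A)=w\widetilde Aw^{-1}$ with $w\in\U(n-1)$ and $w=1+\sum_k\cO(\eps_k)$. By \eqref{equiv}, the last factor is therefore $C(t_{n-1}E,\widetilde A)+\sum_k\cO(\eps_k)$.
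\end{proof}

\section{The Alekseev-Meinrenken diffeomorphism in coordinates}\label{secAM}

Sections \ref{secGT} and \ref{secExplicit} prove Theorem \ref{explicit}. Section \ref{secPhase} extends $\psi_0(u)$ and shows that the factors of $\Pi$ agree with those of $\Psi$ up to phases. Theorem \ref{main} follows in Section \ref{secMain}, and Proposition \ref{sharp} in Section \ref{secExample}.

\subsection{The Gelfand-Tsetlin coordinates}\label{secGT}

Let $A\in\Herm_0(n)$ and $a^{(k)}=P_k^{-1}b_k$. Fix $k\ge2$ and write $a=a^{(k-1)}$. The unitary matrix $L=L^{(k)}=P_{k-1}^{-1}P_k$ has positive last row and diagonalizes
\begin{equation}\label{arrow}
P_{k-1}^{-1}A^{(k)}P_{k-1}=\begin{pmatrix}\diag(\mu)&a\\a^\dagger&A_{kk}\end{pmatrix}.
\end{equation}
In particular $L_{ij}=a_iL_{kj}/(\lambda_j-\mu_i)$ for $i<k$. The $(k,k)$ entry of the resolvent of \eqref{arrow} is
\begin{equation}\label{resolvent}
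\sum_j\frac{L_{kj}^2}{x-\lambda_j}=\frac{\prod_l(x-\mu_l)}{\prod_l(x-\lambda_l)}=\Big(x-A_{kk}-\sum_i\frac{|a_i|^2}{x-\mu_i}\Big)^{-1}.
\end{equation}
Taking residues of this function and of its reciprocal gives
\begin{equation}\label{moduli}
L_{kj}^2=\frac{\prod_l(\lambda_j-\mu_l)}{\prod_{l\ne j}(\lambda_j-\lambda_l)},\qquad
|a_i|^2=-\frac{\prod_l(\mu_i-\lambda_l)}{\prod_{l\ne i}(\mu_i-\mu_l)}\ne0 .
\end{equation}
Define the angle coordinates $\omega^{(k)}_i=a^{(k)}_i/|a^{(k)}_i|$, which are smooth on $\Herm_0(n)$. Then
\begin{equation}\label{Lij}
L_{ij}=\omega^{(k-1)}_i\sgn(\lambda_j-\mu_i)\sqrt{\prod_{l\ne i}\frac{\lambda_j-\mu_l}{\mu_i-\mu_l}\prod_{l\ne j}\frac{\mu_i-\lambda_l}{\lambda_j-\lambda_l}}\qquad(i<k).
\end{equation}
This definition agrees with \eqref{omega}. By Cramer's rule, the minor there is the last entry of $\operatorname{adj}(A^{(k)}-\lambda_i)\,b_k$, which is $\prod_{l\ne i}(\lambda_l-\lambda_i)\,L_{ki}\,a^{(k)}_i$. The product over $l$ has sign $(-1)^{k+i}$, and \eqref{moduli} at levels $k$ and $k+1$ gives the modulus.

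Since $P_n=L^{(2)}\cdots L^{(n)}$, the eigenvalues and angles determine $A$, and $A$ is real when all angles equal $1$.

Let $\tau\in T(k)$ and $g=P_k\tau P_k^{-1}$. Conjugating $A$ by $g$ fixes $P_l$ for $l\le k$ and $b_l$ for $l<k$. It multiplies the other $P_l$ and $b_l$ on the left by $g$. Hence the Thimm action of $\tau$ multiplies each $\omega^{(k)}_i$ by $\tau_i$ and fixes all other coordinates.

\subsection{Proof of Theorem \ref{explicit}}\label{secExplicit}

The angles equal $\pm1$ on $\Sym_0(n)$, so they are constant on its components. Thus $\Gamma_{AM}$ preserves them on $\Sym_0(n)$. Every Thimm orbit meets $\Sym_0(n)$, so by equivariance $\Gamma_{AM}$ preserves the angles on all of $\Herm_0(n)$.

Consequently $L^{(k)}(\Gamma_{AM}(A))$ is given by \eqref{moduli} and \eqref{Lij} with every eigenvalue exponentiated. Substituting $e^x-e^y=2e^{(x+y)/2}\sh(x-y)$ and $\sum\lambda_l-\sum\mu_l=A_{kk}$, we find $L^{(k)}(\Gamma_{AM}(A))=\Psi^{(k)}$. So $\Psi=P_n(\Gamma_{AM}(A))$, which is the assertion. \qed

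\subsection{Phase transformations}\label{secPhase}

\begin{lem}\label{poisson}
The map $\psi_0(u)$ is the restriction to $\Herm_0(n)$ of the time one flow of a real analytic function on $\Herm(n)$.
\end{lem}

\begin{proof}
Let $p(x)=\int_0^x\vartheta$, an even function. Then
\[
p_{k,l}=\sum_{i,j}p\big(\lambda^{(k)}_i-\lambda^{(l)}_j\big)=\tr p\big(A^{(k)}\otimes1-1\otimes A^{(l)}\big)
\]
is real analytic in $A$, by the holomorphic functional calculus. So is
\[
W=\sum_{k=1}^{n-1}\Big(p_{k,k}-p_{k,k+1}-\frac{\log t_k}{2\pi}\|b_k\|^2\Big).
\]
We have $2\|b_k\|^2=\|A^{(k+1)}\|^2-\|A^{(k)}\|^2-(\tr A^{(k+1)}-\tr A^{(k)})^2$. Thus $W$ is a function of the $\lambda^{(k)}_j$, and differentiation gives $\partial W/\partial\lambda^{(k)}_j=\phi^{(k)}_j$ for $k<n$.

On $\Herm_0(n)$, the gradient of $\lambda^{(k)}_j$ is the $j$-th spectral projection of $A^{(k)}$. Its flow is therefore the Thimm action of the $j$-th circle in $T(k)$, and is trivial for $k=n$. So the time one flow of $W$ is \eqref{psi0}.
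\end{proof}

\begin{pro}\label{factor}
For $A\in\Herm_0(n)$ and $2\le k\le n$,
\[
P_{k-1}^{-1}\,C(t_{k-1}E_k,A^{(k)})\,P_k=e^{-\I\Theta_k(\mu)}\,\Psi^{(k)}\,e^{\I\Theta_k(\lambda)},
\]
where $e^{-\I\Theta_k(\mu)}\in T(k-1)$ and $e^{\I\Theta_k(\lambda)}\in T(k)$ are formed entrywise.
\end{pro}

\begin{proof}
By \eqref{scaling}, both sides depend on $t_{k-1}$ in the same way, so let $t_{k-1}=1$. By \eqref{equiv}, the left side is $CL$, where $C$, and below $B$ and $F_0$, belong to $u=E_k$ and the matrix \eqref{arrow}. Put $\alpha_l=\I\mu_l/2\pi$ and $\beta_l=\I\lambda_l/2\pi$, and fix $i<k$ and $j\le k$. By Lemma \ref{H},
\[
(CL)_{ij}=\lim_{z\to+\infty}z^{-\alpha_i}(F_0L)_{ij}.
\]

The $j$-th column of $F_0L$ is a series $\sum_mf_mz^{\beta_j+m}$ with $(\beta_j+m-B)f_m=\I E_kf_{m-1}$ and $f_{-1}=0$. Formula \eqref{resolvent} and the $i$-th row of this recursion give
\[
(f_m)_k=\I\,\frac{\prod_l(\beta_j+m-\alpha_l)}{\prod_l(\beta_j+m-\beta_l)}\,(f_{m-1})_k\quad(m\ge1),\qquad
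(f_m)_i=\frac{B_{ik}\,(f_m)_k}{\beta_j+m-\alpha_i}.
\]
Hence, with $s_0=\alpha_i-\beta_j\in\I\mathbb R\setminus\{0\}$,
\[
(F_0L)_{ij}=\frac{L_{ij}z^{\beta_j}}{Q(0)}\sum_{m\ge0}Q(m)\frac{(\I z)^m}{m!},\qquad
Q(s)=\Gamma(s-s_0)\frac{\prod_{l\ne i}\Gamma(1+s+\beta_j-\alpha_l)}{\prod_{l\ne j}\Gamma(1+s+\beta_j-\beta_l)}.
\]
Let $x=-\I z$. For $|\arg x|<\pi/2$, Barnes' formula \cite[16.5.1]{DLMF} says that the sum equals $\frac1{2\pi\I}\int Q(s)\Gamma(-s)x^sds$. The contour runs from $-\I\infty$ to $\I\infty$, with the poles of $Q$ on its left and $0,1,2,\dots$ on its right. Moving it to $\operatorname{Re}s=-\frac14$ crosses only the pole $s_0$, so
\[
\sum_{m\ge0}Q(m)\frac{(-x)^m}{m!}=\Gamma(-s_0)\,x^{s_0}\Res_{s_0}Q+\frac1{2\pi\I}\int_{\operatorname{Re}s=-1/4}Q(s)\Gamma(-s)x^s\,ds .
\]
By Stirling's formula, the last integrand is at most a constant times $|x|^{-1/4}|s|^{-5/4}$ on the closed sector $|\arg x|\le\pi/2$. So the identity extends to $z>0$, and the integral tends to $0$ as $z\to+\infty$. With $\gamma(y)=\Gamma(1+\frac{\I y}{2\pi})$, we get
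\[
(CL)_{ij}=L_{ij}\,e^{\frac{\mu_i-\lambda_j}4}\prod_{l\ne i}\frac{\gamma(\mu_i-\mu_l)}{\gamma(\lambda_j-\mu_l)}\prod_{l\ne j}\frac{\gamma(\lambda_j-\lambda_l)}{\gamma(\mu_i-\lambda_l)} .
\]
The reflection formula gives $\gamma(y)=e^{\I\vartheta(y)}\sqrt{y/(2\sh(y))}$. The positive factors thus turn \eqref{Lij} into $\Psi^{(k)}_{ij}$. Since $\vartheta$ is odd, the phases add up to $\Theta_k(\lambda_j)-\Theta_k(\mu_i)$. This proves the identity in the first $k-1$ rows.

Both sides are unitary, so it remains to compare determinants. Liouville's formula gives $\det F_0=\det F_+$, so $\det C=1$. Oddness of $\vartheta$ gives $\sum_j\Theta_k(\lambda_j)=\sum_i\Theta_k(\mu_i)$. Finally, $L$ is $\diag(\omega^{(k-1)},1)$ times a real orthogonal matrix that depends continuously on $(\mu,\lambda)$. The strictly interlacing pairs form a convex set, so $\det L$ depends only on the angles. Hence $\det L=\det\Psi^{(k)}$.
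\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{secMain}

By Lemma \ref{poisson}, both $\psi_0(u)$ and $\psi(u)$ are compositions of complete Hamiltonian flows, hence Poisson diffeomorphisms of $\Herm(n)$. The bound on $\kappa(A)-A$ follows from Lemma \ref{flow}.

Let $A\in\Herm_0(n)$, and multiply the identities of Proposition \ref{factor} for $k=2,\dots,n$. Since $P_1=1$ and $\Theta_1(\lambda^{(1)}_1)=0$, the result is
\[
\Pi(u,A)P_n=\big(e^{\I\phi^{(1)}}\Psi^{(2)}\big)\cdots\big(e^{\I\phi^{(n-1)}}\Psi^{(n)}\big)\,e^{\I\Theta_n(\lambda^{(n)})}
=\Psi(\psi_0(u,A))\,e^{\I\Theta_n(\lambda^{(n)})}.
\]
The last factor is diagonal, so Theorem \ref{explicit} yields
\[
\Pi(u,A)\,e^A\,\Pi(u,A)^{-1}=\Gamma_{AM}(\psi_0(u,A)).
\]
Both sides are continuous in $A$, so this identity holds on all of $\Herm(n)$. Now substitute Corollary \ref{product} into \eqref{monodromy}. The identity at $A$ gives \eqref{mainB}. The identity at $\kappa(A)$ gives \eqref{mainA}, because $e^{\kappa(A)}=e^A+\sum_k\cO(\eps_k)$. \qed

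\subsection{A $3$ by $3$ example: proof of Proposition \ref{sharp}}\label{secExample}

Take $u=\diag(-1,0,1/\eps)$, so that $\eps_2=\eps$ and $v_2=\diag(-\eps,0)$. Let
\[
A_+=\begin{pmatrix}0&\pi&1\\\pi&0&0\\1&0&0\end{pmatrix},\qquad
A_-=\begin{pmatrix}0&\pi&0\\\pi&0&1\\0&1&0\end{pmatrix}.
\]
The corners of both matrices have spectra $\{0\}$, $\{\pm\pi\}$ and $\{0,\pm\sqrt{\pi^2+1}\}$. So $A_+$ and $A_-$ lie on one Thimm orbit in $\Herm_0(3)$. The angle $\omega=\omega^{(2)}_1$ equals $1$ at both. By equivariance,
\begin{equation}\label{equal}
\omega\big(\Gamma_{AM}(\chi(u,A_+))\big)=\omega\big(\Gamma_{AM}(\chi(u,A_-))\big).
\end{equation}

On the other hand, \eqref{hk} gives
\[
Z_2(A_\pm)=\frac1{8\pi}\begin{pmatrix}2\pm1&\pm\I\\\mp\I&2\mp1\end{pmatrix},\qquad
\I[v_2,Z_2(A_\pm)]=\pm\frac\eps{8\pi}\begin{pmatrix}0&1\\1&0\end{pmatrix}.
\]
By Lemma \ref{flow}, the matrix $\kappa(A_\pm)=A_\pm+\cO(\eps)$ has zero diagonal, and its eigenvalue $\lambda^{(2)}_1$ is $\pi\pm\frac{\eps}{8\pi}+\cO(\eps^2)$. On matrices with zero diagonal, $\phi^{(2)}_1$ equals $\frac1{2\pi}\lambda^{(2)}_1\log(1/\eps)$ plus a smooth function independent of $\eps$. Moreover, $\omega$ is Lipschitz near the compact Thimm orbit of $\Gamma_{AM}(A_\pm)$. So \eqref{mainA} gives
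\[
\frac{\omega(\nu(u,A_+))}{\omega(\nu(u,A_-))}=\exp\Big(\frac{\I\,\eps\log(1/\eps)}{8\pi^2}\Big)+\cO(\eps).
\]
If $\Gamma_{AM}(\chi(u,A))-\nu(u,A)$ were $o(\eps\log(1/\eps))$ at both $A_+$ and $A_-$, then \eqref{equal} would make this ratio $1+o(\eps\log(1/\eps))$, a contradiction. \qed

\end{document}
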